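# Quasiperiodic positive solutions of Δu − u + uᵖ = 0 that decay away from a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poláčik and Valdebenito asked whether $\Delta u-u+u^p=0$ has positive solutions on $\mathbb R^N\times\mathbb R$ that decay in $x\in\mathbb R^N$ and are quasiperiodic in the last variable. We show that it does for every $N\ge2$ and an explicit interval of exponents. For $N\ne3$ this interval is the whole Sobolev-supercritical range in which such solutions can exist. In $\mathbb R^3$ it is $p>5$.

## 1. The problem and the result

We study positive solutions of

$$\Delta u-u+u^p=0\quad\text{in }\mathbb R^N_x\times\mathbb R_y,\qquad \lim_{|x|\to\infty}\sup_y u(x,y)=0. \tag{1}$$

For $1<p<\frac{N+2}{N-2}$, with no upper bound if $N\le2$, the ground state $\varphi(x)$ of $\mathbb R^N$ is a $y$-independent solution. The following is known.

* Dancer [D] found solutions periodic in $y$, bifurcating from $\varphi$. Other constructions of periodic solutions are in [Ma, AM, L].
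* Poláčik and Valdebenito [PV1, PV3] found quasiperiodic solutions when $u^p-u$ is replaced by specially designed nonlinearities. Their method needs a ground state of Morse index at least two, which $u^p-u$ never has.
* In [PV2] they treated certain powers, but obtained solutions that are periodic, rather than decaying, in $x_N$. They state there as an open problem whether (1) has quasiperiodic solutions.
* Wei and Yang [WY] proved that for $N=1$, $p=3$, every positive solution of (1) is $y$-independent, periodic, or fully localized.

To my knowledge, no positive solution of (1) outside these three classes was known for any $N$ and $p$.

**Theorem.** *Let $N\ge2$ and*

$$\frac{N+3}{N-1}<p<\frac{N+2}{N-2}. \tag{2}$$

*If $N=3$, assume also that $p<1+2\sqrt2$. Then there is a set of irrational numbers $\beta$, of positive Lebesgue measure, with the following property. For each $\beta$ there are $\omega>0$ and a continuous function $\mathcal U:\mathbb R^N\times\mathbb T^2\to\mathbb R$, radial in $x$, such that:*

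1. *for every $\theta\in\mathbb T^2$, $u(x,y)=\mathcal U(x,\theta+y(\omega,\beta\omega))$ is a classical solution of (1);*
2. *$C^{-1}\varphi(x)\le\mathcal U(x,\theta)\le C\varphi(x)$;*
3. *$\mathcal U$ is invariant under no nontrivial translation of $\mathbb T^2$.*

Here $\mathbb T=\mathbb R/2\pi\mathbb Z$. By property 3, these solutions are not periodic, and their Cauchy data $(u,u_y)$ fill an embedded two-torus. There are uncountably many of them modulo translations. In particular, the classification of [WY] does not extend to all $N$ and $p$.

The upper bound in (2) is necessary, by the Pohozaev identity in $x$ averaged over $y$. I do not settle the range $p\le\frac{N+3}{N-1}$, or the case $N=3$, $1+2\sqrt2\le p<5$. The extra restriction for $N=3$ is used only at the end of Section 4.

**Method.** We follow Dancer's branch away from $\varphi$ and show that it must lose a variational stability property (Sections 2–4). This step is inspired by the work of Buffoni, Dancer and Toland [BDT] on subharmonic Stokes waves. The loss of stability creates real Floquet exponents, and analytic continuation back to $\varphi$ shows that they are simple (Section 5). A KAM argument then produces the tori (Sections 6–8).

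All functions are radial in $x$. Besides standard elliptic, Floquet and center manifold theory, we use three results.

**(K)** [Kw] The positive decaying radial solution $\varphi$ is unique. On radial functions, $A_0=-\Delta_x+1-p\varphi^{p-1}$ has trivial kernel and exactly one negative eigenvalue $-\nu_0$, with normalized eigenfunction $\varphi_1>0$. Also $\varphi\asymp\langle x\rangle^{-(N-1)/2}e^{-|x|}$.

**(F)** [F] For $p$ as in (2), no positive solution of $\Delta U+U^p=0$ in $\mathbb R^{N+1}$ has nonnegative second variation outside a compact set. Indeed, (2) lies strictly between the Sobolev and Joseph–Lundgren exponents of $\mathbb R^{N+1}$.

**(A)** (Dancer's theory, see [BT, Chapters 7 and 9].) Let $\mathcal F$ be real analytic with Fredholm derivative of index one. Let $\mathcal R$ be the set of zeros at which the derivative is onto. Near each of its points, $\overline{\mathcal R}$ is a finite union of injective analytic curves through that point, which are otherwise disjoint and lie in $\mathcal R$. Thus $\overline{\mathcal R}$ is the image of an analytic one-manifold under a proper analytic map that is injective over $\mathcal R$.

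## 2. The branch of periodic solutions

With $t=\sqrt\nu\,y$, equation (1) becomes $u=G_\nu u^p$, where

$$G_\nu=(1-\Delta_x-\nu\partial_t^2)^{-1}=\int_0^\infty e^{-\tau}e^{\tau\Delta_x}e^{\tau\nu\partial_t^2}\,d\tau. \tag{3}$$

For $a>1$ we have $(1-\Delta_x)^{-1}e^{-a|x|}\le C\varphi$. Hence $G_\nu:e^{-a|x|}L^\infty\to\varphi L^\infty$ is bounded, and it is holomorphic in $\operatorname{Re}\nu>0$.

Let $X$ be the space of continuous functions on $\mathbb R^N\times\mathbb T$, even in $t$, with norm $\sup|u|/\varphi$. Put

$$\mathcal O=\{(\nu,u):\nu>0,\ \inf u/\varphi>0\},\qquad \mathcal F(\nu,u)=u-G_\nu u^p .$$

Since $u^p=\varphi^p(u/\varphi)^p$, the map $\mathcal F:\mathcal O\to X$ is real analytic, whether or not $p$ is an integer. Write

$$V=pu^{p-1},\qquad L=-\Delta_x-\nu\partial_t^2+1-V,\qquad \Sigma=\mathbb R^N\times(0,\pi).$$

By Arzelà–Ascoli, $VG_\nu V:X\to e^{-a|x|}L^\infty$ is compact for $1<a<p$. So $(G_\nu V)^2$ is compact, and $D\mathcal F$ is Fredholm of index one. Zeros of $\mathcal F$ are smooth, and they decrease in $|x|$ by moving planes.

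**Lemma 1.** *There is a path $(\nu_s,u_s)$, $s\ge0$, of zeros of $\mathcal F$, starting at $(\nu_0,\varphi)$, with these properties.*

* *It is analytic in a local parameter near every point. We always use such a parameter.*
* *$D\mathcal F$ is onto except at isolated $s$.*
* *It leaves every compact subset of $\mathcal O$.*
* *The lowest Dirichlet eigenvalue of $L_s$ in $\Sigma$ is $0$. If $\psi_s>0$ is its normalized eigenfunction, then $\partial_tu_s=-c(s)\psi_s$ with $c(s)>0$ for $s>0$.*

*Proof.* By (K) and the Crandall–Rabinowitz theorem, an analytic curve $u_s=\varphi+s\varphi_1\cos t+O(s^2)$ bifurcates at $\nu_0$. It lies in $\mathcal R$ for small $s\neq0$. Continue it by (A) in the direction $s>0$. By analyticity, $\partial_tu_s$ vanishes identically only at isolated $s$.

Suppose the lowest Dirichlet eigenvalue is $0$ at some $s$, as it is at $s=0$. Then the rest of the Dirichlet spectrum is positive for nearby parameters. Since $\partial_tu_s$ is a Dirichlet null function, the lowest eigenvalue stays $0$. By continuity it is $0$ along the whole path.

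Suppose $c$ has a first positive zero $s_1$. Then $u_{s_1}=\varphi$ by (K), and the eigenvalue condition gives $\nu_{s_1}=\nu_0$. By local uniqueness at the bifurcation point, the path would run backwards over its initial arc. This contradicts injectivity over $\mathcal R$. So $c>0$, the component is not a circle, and the path leaves compact sets by properness. ∎

We extend $\psi_s$ to an odd $2\pi$-periodic solution of $L_s\psi_s=0$.

## 3. Loss of stability

For $\phi\in H^1(\Sigma)$ and $j=0,1$, put

$$Q_s(\phi)=\int_\Sigma|\nabla_x\phi|^2+\nu_s|\phi_t|^2+(1-V_s)|\phi|^2,\qquad \ell_j(\phi)=\int_{t=j\pi}\phi\,\partial_t\psi_s\,dx .$$

Call $s$ **stable** if $Q_s\ge0$ on $\mathcal C_s=\ker\ell_0\cap\ker\ell_1$. The constraints fix the cross-sectional energy at both ends to first order; compare [AM, WY]. Integration by parts gives

$$Q_s(\psi_s,\phi)=\nu_s\big(\ell_1(\phi)-\ell_0(\phi)\big). \tag{4}$$

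The $\ell_j$ are independent and continuous in $s$, so instability is an open condition.

**Proposition 2.** *There is $s_*\in(0,\infty)$ such that every $s\in[0,s_*]$ is stable and unstable parameters accumulate at $s_*$.*

*Proof.* At $s=0$, write $\phi=g(t)\varphi_1+\phi^\perp$ with $\phi^\perp(\cdot,t)\perp\varphi_1$. The constraints say $g(0)=g(\pi)=0$, and the first component contributes $\nu_0\int(g'^2-g^2)$ to $Q_0$. By (K), $Q_0$ is therefore coercive on $\mathcal C_0\cap\psi_0^\perp$. This persists for small $s$, and (4) shows that small $s$ are stable.

It remains to find one unstable parameter. Suppose there is none, and take $s_j\to\infty$. Every $Q_{s_j}$ has index at most two. Put $M_j=u_{s_j}(0,0)=\max u_{s_j}\ge1$. From $Q(\psi)=0$ we get $\nu_{s_j}\le pM_j^{p-1}$. We return to the variable $y$ and pass to subsequences freely.

Each limit below has nonnegative second variation outside a compact set. Otherwise there would be three negative directions with disjoint supports. These can be taken radial in $x$ and even in $y$, by replacing $\phi$ with the square root of the average of $\phi^2$ over these symmetries. That contradicts the index bound.

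*Case 1: $M_j$ is bounded.* The half-periods tend to some $h\in(0,\infty]$. The solutions converge locally to a bounded solution $u>0$ on $\mathbb R^N\times(\mathbb R/2h\mathbb Z)$, or on $\mathbb R^{N+1}$ if $h=\infty$. For $\chi$ supported outside a compact set, the second variation at $u\chi$ and the equation give

$$(p-1)\int u^{p+1}\chi^2\le\int u^2|\nabla\chi|^2,\qquad \int u^2\chi^2\le\int u^{p+1}\chi^2+\int u^2|\nabla\chi|^2 .$$

Take $\chi$ to be a fixed cutoff times $e^{-\epsilon|(x,y)|}$ and let $\epsilon\to0$. This shows $u\in L^2$. So $u$ tends to zero at infinity, and hence decays exponentially.

If $h=\infty$, this contradicts Pohozaev's identity, because $p>\frac{N+3}{N-1}$. If $h<\infty$, monotonicity in $|x|$ and comparison give $u_{s_j}\le C_ae^{-a|x|}$ for every $a<1$. Then $u_{s_j}=G_{\nu_{s_j}}u_{s_j}^p$ converges in $X$, and the limit satisfies $u=G_\nu u^p\ge c\varphi$. This contradicts Lemma 1.

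*Case 2: $M_j\to\infty$.* The functions $M_j^{-1}u_{s_j}(M_j^{-(p-1)/2}\,\cdot)$ converge locally to a bounded positive solution of $\Delta U+U^p=0$. Their half-periods tend to some $h\ge\pi/\sqrt p$, and $h<\infty$ by (F).

If $N=2$, the $y$-average of $U$ is positive and strictly superharmonic on $\mathbb R^2$, which is impossible.

If $N\ge3$, then $U_y\not\equiv0$ by the subcritical Liouville theorem in $\mathbb R^N$ [GS]. Thus $U_y<0$ for $0<y<h$, and $U_{yy}\ne0$ at $y=0,h$ by Hopf's lemma. The limiting constraints are therefore independent, and stability passes to the limit for compactly supported test functions. Proposition 3 below excludes this. ∎

## 4. Periodic Lane–Emden solutions are unstable

In this section $\nabla$ and $\Delta$ act in all $N+1$ variables. Integrals are over $\mathbb R^N\times(0,h)$ unless indicated otherwise.

**Proposition 3.** *Let $N\ge3$ and let $p$ be as in the Theorem. Let $U>0$ be a bounded solution of $\Delta U+U^p=0$ that is even and $2h$-periodic in $y$, with $U_y<0$ for $0<y<h$. Then $Q(\phi)=\int|\nabla\phi|^2-pU^{p-1}\phi^2$ is negative for some $\phi$ of bounded support satisfying*

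$$\ell_j(\phi):=\int_{y=jh}\phi\,U_{yy}\,dx=0,\qquad j=0,1.$$

*Proof.* Suppose not. Define $d$ by $p=\frac{d+2}{d-2}$, so that $N<d<N+1$.

**Step 1: decay.** The $y$-average $\bar U$ is radial and satisfies $-\Delta\bar U\ge\bar U^p$. Integrating this inequality and using Harnack's inequality, we get, for $r=|x|\ge1$,

$$cr^{2-N}\le U\le Cr^{-(d-2)/2},\qquad |D^kU|\le C_kUr^{-k}. \tag{5}$$

The derivative bounds follow from Harnack and Schauder estimates on balls of radius $r/2$, where $r^2U^{p-1}$ is bounded. By density, our assumption extends to all $\phi$ with $\nabla\phi,\ \phi/\langle x\rangle\in L^2$. Since $d>N$, this class contains all test functions used below.

**Step 2: $Q$ has index one.** Let

$$J(w)=\int_{\mathbb R^N}\tfrac12|\nabla_xw|^2-\tfrac1{p+1}w^{p+1}.$$

Then $U_{yy}=J'(U)$, so $J(U(\cdot,0))=J(U(\cdot,h))=:b$. At $y=h$ we have $J'(U)U=\int UU_{yy}\,dx\ge0$, and hence $b>0$.

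The function $Z=\frac{d-2}2U+x\cdot\nabla_xU+yU_y$ solves the linearized equation. It satisfies $Z_y=0$ at $y=0$ and $Z_y=hU_{yy}$ at $y=h$. Thus $Q(Z,\phi)=h\ell_1(\phi)$. Differentiating $J(\lambda^{(d-2)/2}w(\lambda\,\cdot))=\lambda^{d-N}J(w)$ gives

$$\ell_0(Z)=\ell_1(Z)=(d-N)b>0 .$$

So $Q\ge0$ on the hyperplane $\mathbb RZ\oplus(\ker\ell_0\cap\ker\ell_1)$. Now $Q(U,\phi)=-(p-1)\int U^p\phi$, and in particular $Q(U)<0$. Therefore

$$Q(\phi)\ge0\quad\text{whenever}\quad\int U^p\phi=0. \tag{6}$$

**Step 3: a sign condition.** We use the substitution familiar from the Obata and Gidas–Spruck arguments. Let $v=\frac12\sqrt{d(d-2)}\,U^{-2/(d-2)}$, and put

$$\rho=v^{2-d},\qquad M=D^2v,\qquad \kappa=\Delta v/d,\qquad E=|M|^2-d\kappa^2 .$$

The equation becomes $2v\kappa=1+|\nabla v|^2$. Taking its gradient, and then the divergence, gives

$$M\nabla v=v\nabla\kappa+\kappa\nabla v,\qquad \operatorname{div}(\rho\nabla\kappa)=v^{1-d}E. \tag{7}$$

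By (5), $cr\le v\le Cr^2$ and $|D^kv|\le C_kvr^{-k}$. Since $d>3$, the integrands in the following integrations by parts are $O(v^{4-d}r^{-6})=O(r^{-d-1})$, and the fluxes are $O(r^{-d})$. So there are no boundary terms at infinity. By evenness there are none at $y=0,h$.

Testing (7) with $\kappa$ and with $1/v$ gives

$$a:=\int\rho|\nabla\kappa|^2=-\int v^{1-d}\kappa E,\qquad e:=\int v^{-d}E=\int v^{-d}\nabla\kappa\cdot\nabla v .$$

At the critical points $(0,0)$ and $(0,h)$, the function $\kappa=1/(2v)$ takes different values. Hence $a>0$.

Consider $\mathcal Lz=-v^d\operatorname{div}(\rho\nabla z)$ in $L^2(v^{-d})$. With $\phi=Uz$, inequality (6) reads $\langle\mathcal Lz,z\rangle\ge d\|z-\bar z\|^2$, where $\bar z$ is the weighted mean. By Cauchy–Schwarz, $\|\mathcal Lz\|^2\ge d\langle\mathcal Lz,z\rangle$. For $z=1/v$ we compute $\mathcal Lz=d(z-\kappa)$. Therefore

$$0\le\langle\mathcal Lz,\mathcal Lz-dz\rangle=-d\langle\mathcal Lz,\kappa\rangle=d\,e. \tag{8}$$

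**Step 4: the opposite sign.** We have $\frac12\Delta|M|^2=|D^3v|^2+d\,M:D^2\kappa$ and $\operatorname{div}M=d\nabla\kappa$. Multiplying the first identity by $\rho$ and integrating gives

$$\int\rho|D^3v|^2=\frac12\int E\,\Delta\rho+d^2a+d\int\big((M-\kappa I)\nabla\rho\big)\cdot\nabla\kappa .$$

By (7), $(M-\kappa I)\nabla\rho=-(d-2)\rho\nabla\kappa$. By the equation,

$$\Delta\rho=(d-2)\big[(d-2)v^{1-d}\kappa-(d-1)v^{-d}\big].$$

Hence

$$\int\rho|D^3v|^2=\Big(2d-\frac{(d-2)^2}2\Big)a-\frac{(d-1)(d-2)}2\,e. \tag{9}$$

A symmetric 3-tensor $T$ on $\mathbb R^n$ satisfies $|T|^2\ge\frac3{n+2}|\operatorname{tr}T|^2$, by orthogonal projection onto its trace part. So the left side of (9) is at least $\frac{3d^2}{N+3}a$. Consequently

$$\frac{(d-1)(d-2)}2\,e\le-\gamma a,\qquad \gamma=\frac{3d^2}{N+3}+\frac{(d-2)^2}2-2d .$$

If $N\ge4$, then $d>N$ gives $\gamma\ge(\frac{12}7+\frac12-2)d>0$. If $N=3$, then $\gamma=d^2-4d+2$, which is positive because $p<1+2\sqrt2$. Thus $e<0$, contradicting (8). ∎

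## 5. Floquet exponents

Let

$$L_s(\vartheta)=e^{-i\vartheta t}L_se^{i\vartheta t}:H^2(\mathbb R^N\times\mathbb T)\to L^2(\mathbb R^N\times\mathbb T).$$

Call $\vartheta\in\mathbb C$ an **exponent** if this operator has a nonzero kernel element $\tilde w$. Then $w=e^{i\vartheta t}\tilde w$ solves $L_sw=0$ and $w(t+2\pi)=\mu w(t)$, where $\mu=e^{2\pi i\vartheta}$. In the strip $\nu_s(\operatorname{Im}\vartheta)^2<1$, the family is analytic and Fredholm of index zero.

Near any point $(s,0)$, let $\mathcal D(s,\vartheta)$ be the determinant of $L_s(\vartheta)$ on its spectral subspace for the eigenvalues near zero. It is analytic, and real for real arguments. Its zeros are the exponents, counted with algebraic multiplicity. It is even in $\vartheta$ by reflection in $t$, and $\mathcal D(s,0)=0$ because $L_s\psi_s=0$. By (K),

$$\mathcal D(0,\vartheta)=\nu_0^2\vartheta^2(\vartheta^2-4).$$

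This has two consequences, the second by analytic continuation along the path.

**(Z1)** Near $(s,\vartheta)=(0,0)$, the only exponent is $\vartheta=0$.

**(Z2)** The exponent $0$ has multiplicity exactly two, except at isolated $s$.

**Lemma 4.** *Let $s$ be stable and let $\vartheta\notin\mathbb Z$ be an exponent. Then $\mu$ is real and $|\mu|\ne1$. If $\vartheta$ lies in the Fredholm strip and its kernel is one-dimensional, then it is algebraically simple.*

*Proof.* The Wronskian $\int(w_t\psi-w\psi_t)\,dx$ is constant in $t$, and it is multiplied by $\mu\ne1$ over a period. So it vanishes. Hence $w^\pm(t)=w(t)\pm w(-t)$ both satisfy the constraints. Put

$$a=1+\mu^{-1},\qquad b=1-\mu^{-1},\qquad c=\int_{t=\pi}\bar ww_t\,dx .$$

Integration by parts gives $Q(w^+)=\nu\bar abc$ and $Q(w^-)=\nu a\bar bc$. These numbers are nonnegative and have the same modulus, so they are equal.

Suppose they vanish. Then $w^\pm$ minimize $Q$ under the constraints, so at each end $w^\pm_t$ is a multiple of $\psi_t$. Since $w^-(0)=0$, unique continuation gives $w^-\in\mathbb C\psi$. Thus $bw(\pi)=w^-(\pi)=0$. Also $bw_t(\pi)=w_t^+(\pi)\in\mathbb C\psi_t(\pi)$. Unique continuation now gives $w\in\mathbb C\psi$, contradicting $\mu\ne1$.

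Hence $c\ne0$, and $\bar ab=1-|\mu|^{-2}-2i\operatorname{Im}\mu^{-1}$ is real and nonzero. This proves the first claim.

For the second claim, take $w$ real. The cokernel is represented by $w^*(t)=w(-t)$. Its pairing with $\partial_\vartheta L(\vartheta)\tilde w$ is a nonzero multiple of the Wronskian $\int(w^*w_t-w^*_tw)\,dx$. At $t=\pi$ this equals $2\mu^{-1}c\ne0$. ∎

To exclude multiple kernels, we continue them back to $s=0$. An ordinary exponent could be lost in the continuous spectrum on the way. A multiple one carries a solution with extra decay, which prevents this.

Write $H^k_\sigma=e^{-\sigma\langle x\rangle}H^k$. For $z\in\mathbb C$, let $\varrho=\operatorname{Re}\sqrt z\ge0$, and let $j_z$ be the regular radial solution of $\Delta_xj=zj$. Variation of constants in the radial ODE shows that $z-\Delta_x:H^2_\sigma\to H^0_\sigma$ is

* invertible, if $0\le\sigma<\varrho$;
* injective with range $\{f:\int fj_z\,dx=0\}$, if $\sigma>\varrho$.

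On the $l$-th Fourier mode in $t$, the operator $L_s(\vartheta)+V_s$ acts as $z_l-\Delta_x$, where $z_l=1+\nu_s(l+\vartheta)^2$. For $|\operatorname{Re}\vartheta|<\frac12$, the corresponding rates satisfy

$$\varrho_0<\varrho_*:=\min_{l\ne0}\varrho_l .$$

This follows from $2\varrho^2=|z|+\operatorname{Re}z$.

Call such a $\vartheta$ **fast** if $L_s(\vartheta)$ has a nonzero kernel element in $H^2_\sigma$ for some $\sigma>\varrho_0$. Multiplication by $V_s$ improves decay by $e^{-(p-1)|x|}$. Iterating the two ODE facts therefore gives the following.

**(a)** A fast kernel element lies in $H^2_\sigma$ for every $\sigma<\varrho_*$.

**(b)** If $\varrho_0>0$, a kernel element is fast as soon as $\int V_s\tilde wj_{z_0}\,dx\,dt=0$. In that case, an exponent whose kernel has dimension at least two is fast.

For fixed $\sigma\in(\varrho_0,\varrho_*)$, the operator $L_s(\vartheta):H^2_\sigma\to H^0_\sigma$ is a compact perturbation of an operator of index $-1$. By (a) and Lyapunov–Schmidt reduction, the fast pairs $(s,\vartheta)$ are locally the common zeros of finitely many holomorphic functions. This holds with no restriction on $\operatorname{Im}\vartheta$.

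**Lemma 5.** *Only finitely many $s\in[0,s_*]$ have a nonzero fast exponent.*

*Proof.* By Lemma 4, such exponents have the form $\vartheta=ib$ with $b$ real.

We first bound $b$. Let $\tilde w=\sum w_le^{ilt}$ be fast with $\|\tilde w\|_2=1$, and put $f=V_s\tilde w$. Then $\|\langle x\rangle f\|_2\le C$. For $l\ne0$ we have $|\operatorname{Im}z_l|\ge2\nu|b|$, so $\|w_l\|\le\|f_l\|/(2\nu|b|)$. Testing the equation for $w_0$ with $x\cdot\nabla w_0+\frac N2w_0$ and with $w_0$ gives

$$\|\nabla w_0\|^2=\operatorname{Re}\big(f_0,\,x\cdot\nabla w_0+\tfrac N2w_0\big),\qquad (\nu b^2-1)\|w_0\|^2=\|\nabla w_0\|^2-\operatorname{Re}(f_0,w_0).$$

So $\|\nabla w_0\|\le C$, and $\|w_0\|\le C/|b|$ for large $|b|$. Since $\|\tilde w\|_2=1$, this bounds $b$ uniformly on $[0,s_*]$.

Next, there is no nonzero fast exponent at $s=0$. There the modes decouple, and $A_0w_l=-\nu_0(l+ib)^2w_l$. For $l\ne0$ the eigenvalue is not real, so $w_l=0$. The mode $w_0$ solves a radial ODE with exponentially decaying potential and decays faster than $e^{-\varrho_0r}$. The Volterra equation from infinity forces $w_0=0$.

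Let $\mathcal Z$ be the set of points all of whose neighborhoods contain fast pairs with $\vartheta\ne0$ for infinitely many $s\in[0,s_*]$. It is compact and consists of fast pairs. If the lemma fails, $\mathcal Z$ is nonempty. Take $(s_1,\vartheta_1)\in\mathcal Z$ with $s_1$ minimal. By the preceding paragraph and (Z1), $s_1>0$.

At this point, the complex analytic germ of fast pairs is not contained in $\{s=s_1\}\cup\{\vartheta=0\}$. So it contains a curve $(s_1+\tau^k,\vartheta(\tau))$ with $\vartheta(\tau)\not\equiv0$. Hence every real $s<s_1$ near $s_1$ has a nonzero fast exponent. This gives a point of $\mathcal Z$ with smaller $s$, a contradiction. ∎

**Proposition 6.** *On some interval $I=(s_*,s_*+\epsilon_0)$, the real exponents modulo $\mathbb Z$ are exactly the following:*

* *the exponent $0$, with multiplicity two;*
* *simple exponents $\pm\beta_1(s),\dots,\pm\beta_m(s)$, with $m\ge1$.*

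*The functions $\beta_1>\dots>\beta_m>0$ are analytic and tend to $0$ as $s\downarrow s_*$.*

*Proof.* By Lemma 4, the only real exponents at $s_*$ are integers. So for $s$ near $s_*$, all real exponents are, modulo $\mathbb Z$, small zeros of $\mathcal D$.

By Weierstrass preparation and (Z2), $\mathcal D$ equals a unit times $\vartheta^2W(s,\vartheta)$. Here $W$ is a Weierstrass polynomial with real coefficients and $W(s,0)\not\equiv0$. For $s<s_*$ near $s_*$, the roots of $W$ are simple, by (b) and Lemmas 4 and 5. So its discriminant is not identically zero. On a short interval $I$ the roots are therefore simple, nonzero and analytic, and each is either always real or never real.

It remains to show $m\ge1$. For real $\vartheta$, let $\lambda_3(s,\vartheta)$ be the third min-max value of the form of $L_s$ on functions on $\mathbb R^N\times(-\pi,\pi)$ with $w(\pi)=e^{2\pi i\vartheta}w(-\pi)$. The essential spectrum lies in $[1,\infty)$.

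At $s_*$, this form is nonnegative under the two constraints $\int w\psi_t\,dx=0$ at $t=0,\pi$. Hence $\lambda_3(s_*,\frac12)\ge0$, and Lemma 4 makes the inequality strict. So $\lambda_3(s,\frac12)>0$ for $s$ near $s_*$.

Take such an $s$ that is unstable, and $\phi\in\mathcal C_s$ with $Q_s(\phi)<0$. For small $\vartheta>0$, the form is negative on $e^{i\vartheta t}\phi(x,|t|)$. By (4), the functions $\psi1_{t>0}$ and $\psi1_{t<0}$ are null for the form, and are orthogonal to this function and to each other. Thus $\lambda_3(s,\vartheta)\le0$. By continuity there is an exponent in $(0,\frac12)$. ∎

**Choice of a base point.** Shrink $I$ so that $\beta_1<\frac14$. The $\beta_j$ might satisfy rational relations identically in $s$. We will remove these by a rotating frame, a device used in KAM theory for instance in [XY].

On the $\mathbb Q$-span of the functions $\beta_j$, choose a $\mathbb Q$-linear functional with value $1$ at $\beta_1$. Write its value at $\beta_j$ as $n_j/q$, with integers $n_j$ and $q\geq1$. Put

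$$\gamma_j=\beta_j-n_j\beta_1/q,\qquad\text{so that } n_1=q,\ \gamma_1=0 .$$

For $k\in\mathbb Z^2\setminus\{0\}$, none of the analytic functions

$$k_1+k_2\beta_1/q\pm\gamma_i\pm\gamma_j \tag{10}$$

vanishes identically. Indeed, letting $s\downarrow s_*$ would give $k_1=0$, and applying the functional would then give $k_2=0$.

Avoiding a countable set, fix $s_0\in I$ at which all the functions (10) are nonzero, $\beta_1'\ne0$, and $D\mathcal F$ is onto. From now on, $\bar u,\bar\nu,V,L,\psi$ refer to $s_0$.

## 6. Reduction to a periodic ODE

We construct the center manifold in a space of trajectories, in the spirit of [FS, CWW]. Let $Y_\eta$ be the space of continuous functions on $\mathbb R^N\times\mathbb R$ with norm

$$\sup\frac{|v|}{\varphi\,e^{\eta(|x|+|t|)}},$$

where $\eta>0$ is small.

**Linear theory.** In (3), the weight $e^{\eta|t|}$ costs a factor $Ce^{C\eta^2\tau}$. This lowers the decay rate in $x$ only to $\sqrt{1-C\eta^2}>1-\eta/2$. Hence $G_\nu:\varphi^{p-1}Y_\eta\to Y_\eta$ is bounded and analytic in $\nu$ near $\bar\nu$.

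Suppose $Lv\in\varphi^{p-1}Y_\eta$ and the $L^2$ norms of $v$ on period cells are $O(e^{\eta|t|})$. Then $v\in Y_\eta$, by local elliptic estimates and iteration of $v=G_{\bar\nu}(Vv+Lv)$.

There are no nonreal exponents near the real axis. By the Floquet transform, $L$ is invertible on $e^{\gamma t}L^2$ for small $\gamma\ne0$. Inverses for weights of the same sign agree, and those for opposite signs differ by the residues at the real exponents (see [Ku]). Thus the kernel $E_c$ of $L$ in $Y_\eta$ is spanned by the generalized Floquet solutions with real exponents. Its dimension is $D=2+2m$.

To solve $Lv=f\in\varphi^{p-1}Y_\eta$, split $f$ into its restrictions $f_j$ to period cells. Use the inverse with $\gamma>0$ for $j\ge0$, and with $\gamma<0$ for $j<0$. For $j\ge0$, the resulting solution has norm on cell $i$ at most

$$Ce^{2\pi\eta j}\min_{\gamma\in\{\eta/2,\,2\eta\}}e^{2\pi\gamma(i-j)} .$$

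These bounds, and the symmetric ones for $j<0$, sum to $Ce^{2\pi\eta|i|}$. This defines a right inverse $L^{-1}$. Consequently $\mathcal T=1-G_{\bar\nu}V$ has kernel $E_c$ and the bounded right inverse $\mathcal K=1+L^{-1}V$ on $Y_\eta$. The formula for $\mathcal K$ does not depend on $\eta$.

**Coordinates.** On $E_c\cong\mathbb R^D$, write translation by $2\pi$ as $e^{2\pi A}$, using the principal logarithm. Let $S$ be reflection in $t$, so that $SA=-AS$. Let $P_t$ be the orthogonal projection onto $E_c$ in $L^2(e^{-(\tau-t)^2}dx\,d\tau)$, and put $\Pi_t=e^{tA}P_t$. These maps are smooth in $t$ and satisfy

$$\Pi_{t+2\pi}v=\Pi_t[v(\cdot+2\pi)],\qquad \Pi_{-t}[v(-\,\cdot)]=S\Pi_tv. \tag{11}$$

**The nonlinear problem.** Let $\chi$ be a smooth cutoff equal to $1$ near $0$, let $\delta_0$ be small, and put

$$g(v)=\chi\big(v/(\delta_0\varphi)\big)\big[(\bar u+v)^p-\bar u^p-Vv\big].$$

Then $|\partial_vg|\le C\delta_0\varphi^{p-1}$ and $|\partial_v^kg|\le C_k\varphi^{p-k}$. For $u=\bar u+v$ and $\nu=\bar\nu+\lambda$, the truncated equation is

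$$\mathcal Tv=\mathcal N(v,\lambda):=(G_\nu-G_{\bar\nu})(\bar u^p+Vv)+G_\nu g(v). \tag{12}$$

Its solutions with $\Pi_tv=\zeta$ are the fixed points of

$$v=e^{-tA}\zeta+(1-P_t)\mathcal K\mathcal N(v,\lambda).$$

Fix a large integer $r_1$. For $|t|\le2\pi$ and small $\delta_0,\lambda$, this map is a uniform contraction on every $Y_{\eta'}$ with $\eta/(r_1+1)\le\eta'\le\eta$. Moreover, $\mathcal N$ is $C^k$ from $Y_{\eta'}$ to $Y_{\eta''}$ when $\eta''>k\eta'$. The theorem on contractions on a scale of Banach spaces [VG] shows that the fixed point $\Xi(t,\zeta,\lambda)$ is $C^{r_1}$ with values in $Y_\eta$. By (11) it extends to all $t$. Put

$$F(t,\zeta,\lambda)=\dot\Pi_t\,\Xi(t,\zeta,\lambda).$$

This vector field is $2\pi$-periodic in $t$. It satisfies $F(-t,S\zeta,\lambda)=-SF(t,\zeta,\lambda)$ and $F_\zeta(t,0,0)=A$.

A solution $v$ of (12) equals $\Xi(t,\Pi_tv,\lambda)$ for every $t$. So $\zeta(t)=\Pi_tv$ solves

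$$\dot\zeta=F(t,\zeta,\lambda). \tag{13}$$

By ODE uniqueness, every solution of (13) arises in this way from exactly one $v$. Differentiating the fixed point equation gives the same correspondence for the linearized equations.

Finally, suppose $\sup_t|\zeta|+|\lambda|\le\delta$. Evaluating $\Xi(t,\zeta(t),\lambda)$ at time $t$ gives $|v|\le C\delta\varphi e^{\eta|x|}$. Since $p-\eta>1$, inserting this in (12) improves it to

$$|v|\le C\delta\varphi. \tag{14}$$

For small $\delta$ the cutoff is therefore inactive, and $\bar u+v$ is a true solution comparable to $\varphi$.

## 7. A KAM lemma

The following lemma is of a classical type, going back to [Mo]. We include a proof because we need finite smoothness together with zero and multiple eigenvalues. Write $\partial=\partial_{\theta_1}+\alpha\partial_{\theta_2}$, and write $\langle\cdot\rangle$ for the mean over $\mathbb T^2$.

**Lemma 7.** *Let $S,R\in GL_D(\mathbb R)$ satisfy $S^2=1$ and $SRS=R^{-1}$. Let $\varpi\in\mathbb T^2$, and put $E_\pm=\{z:Rz=z,\ Sz=\pm z\}$. Let $f(\theta,z,\sigma,\alpha,\epsilon)\in\mathbb R^D$, with $\sigma\in\mathbb R^2$, be of class $C^{r_0}$ near $\mathbb T^2\times\{(0,0,\alpha_0,0)\}$, where $r_0=r_0(D)$ is large. Assume*

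$$f(-\theta,Sz,\cdot)=-Sf(\theta,z,\cdot),\qquad f(\theta+\varpi,Rz,\cdot)=Rf(\theta,z,\cdot).$$

*Assume also that, at $(z,\sigma,\epsilon)=0$:*

* *(H1) for all $\alpha$, $f=0$ and $f_z=B_0(\alpha)$ is independent of $\theta$;*
* *(H2) at $\alpha_0$, the map $(z,\sigma)\mapsto B_0z+\langle f_\sigma\rangle\sigma$ sends $E_+\times\mathbb R^2$ onto $E_-$;*
* *(H3) for $k\ne0$, $i(k_1+\alpha_0k_2)$ is neither an eigenvalue of $B_0(\alpha_0)$ nor a difference of two eigenvalues.*

*Then for each $\delta>0$ and all small $\epsilon$, there is a set of $\alpha\in(\alpha_0-\delta,\alpha_0+\delta)$ of positive measure for which*

$$\partial z=f(\theta,z,\sigma,\alpha,\epsilon)$$

*has a solution $(z,\sigma)$ with $z\in C^1(\mathbb T^2)$, $z(\theta+\varpi)=Rz(\theta)$ and $|z|+|\sigma|<\delta$.*

*Proof.* We solve the equation and reduce its linearization at the same time. The unknown is $W=(z,\sigma,C,B)$, where $C(\theta)$ and $B$ are matrices. The equations are

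$$\mathcal E_1:=\partial z-f=0,\qquad \mathcal E_2:=\partial C+CB-f_zC=0 .$$

We work in the class

$$z(-\theta)=Sz(\theta),\qquad C(-\theta)=SC(\theta)S,\qquad SB=-BS,$$

$$z(\theta+\varpi)=Rz(\theta),\qquad C(\theta+\varpi)=RC(\theta)R^{-1},\qquad RB=BR .$$

We start from $W_0=(0,0,1,B_0)$, whose error is $O(\epsilon)$ by (H1).

Let $n_*=D+D^2$ and $\tau=10n_*$. The parameter $\alpha$ ranges over a finite union of closed intervals. Let $\|\cdot\|_j$ be the supremum over this set of the $H^j(\mathbb T^2)$ norms of the $\alpha$-derivatives of order at most $n_*$. Throughout, $\|W-W_0\|_3$ will be small.

**One step.** Let $T_K$ denote Fourier truncation to $|k|\le K$. Put $\delta z=C\xi$, $\delta C=C\Gamma$ and $\delta f_z=f_{zz}\delta z+f_{z\sigma}\delta\sigma$. We solve, in this order,

$$\partial\xi-B\xi=T_K\big[C^{-1}(f_\sigma\delta\sigma-\mathcal E_1)\big],$$

$$\partial\Gamma-[B,\Gamma]+\delta B=T_K\big[C^{-1}(\delta f_z\,C-\mathcal E_2)\big].$$

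The mean of the first equation lies in $E_-$. By (H2), it determines $(\langle\xi\rangle,\delta\sigma)$ in a fixed complement of the kernel of the map in (H2). The mean of the second equation determines $\delta B$, if we take $\langle\Gamma\rangle=0$. The remaining modes are uniquely solvable provided

$$|\Delta_k|\ge K^{-\tau}\quad(0<|k|\le K),\qquad \Delta_k:=\det\big(k_1+\alpha k_2+i(B\oplus\operatorname{ad}B)\big). \tag{15}$$

Under (15), Cramer's rule bounds the inverses and their $\alpha$-derivatives by a fixed power of $K$. Uniqueness preserves the symmetries.

The new error consists of quadratic Taylor remainders, the terms $\mathcal E_2\xi$ and $\mathcal E_2\Gamma$, and the truncated tails. Put $\varepsilon=\|\mathcal E\|_2$ and $H=1+\|W\|_{r+1}$. The standard tame product and composition estimates give, for $K$ large and $K^b\varepsilon$ small,

$$\|\delta W\|_3\le K^b\varepsilon,\qquad H_+\le K^bH,\qquad \varepsilon_+\le K^b\varepsilon^2+K^{b-r}H .$$

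Here $b$ is an integer depending only on $D$, and constants depending on $r$ are absorbed by taking $K$ large.

**Iteration.** Take $r=10b$, $r_0=r+n_*+5$ and $K_{n+1}=K_n^{3/2}$. For $K_0$ large and then $\epsilon$ small, induction gives

$$H_n\le K_n^{2b},\qquad \varepsilon_n\le K_n^{-4b},\qquad \|W_{n+1}-W_n\|_3\le K_n^{-3b}.$$

For each $\alpha$ that is never excluded, $W_n$ therefore converges in $H^3\subset C^1$ to a solution close to $W_0$.

**Excluded parameters.** There is a constant $\Lambda$ such that $|\Delta_k|\ge1$ whenever $|k_1+\alpha k_2|\ge\Lambda$. Elsewhere,

$$\partial_\alpha^{n_*}\operatorname{Re}\Delta_k=n_*!\,k_2^{n_*}+O(|k_2|^{n_*-1}).$$

This has modulus at least $1$ once $|k_2|$ exceeds a fixed constant. Only finitely many other $k$ matter. For those, (H3) gives (15) if the initial interval is short and $K_0$ is large.

For each remaining $k$, remove the set where $|k_1+\alpha k_2|<\Lambda$ and $|\operatorname{Re}\Delta_k|<K_n^{-\tau}$, and discard isolated points. By Rolle's theorem and the sublevel set estimate, this removes from each current interval a bounded number of intervals, of total length $O(K_n^{-10})$.

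The number $N_n$ of intervals thus satisfies $N_{n+1}\le K_n^3N_n$, so $N_n\le K_n^6$. The measure removed at step $n$ is at most $K_n^{-1}$. For large $K_0$, the sum of these is less than the length of the initial interval. ∎

## 8. Proof of the Theorem

**Normal form along the branch.** For $s$ near $s_0$, put $\lambda_s=\nu_s-\bar\nu$ and $\zeta_s(t)=\Pi_t(u_s-\bar u)$. This is a periodic solution of (13) with $\zeta_s(-t)=S\zeta_s(t)$.

Taking the principal logarithm of the monodromy, write the fundamental matrix of its linearization as $\Phi_s(t)e^{tA(s)}$. Then $\Phi_s$ is periodic, $\Phi_s(-t)=S\Phi_s(t)S$, $SA(s)=-A(s)S$, and $\Phi_{s_0}=1$. By the correspondence of linearized solutions, $\pm i\beta_j(s)$ are eigenvalues of $A(s)$. They are simple. After a smooth change of basis respecting $S$, we may therefore assume

$$A(s)=A^0(s)\oplus\beta_1(s)J\oplus\dots\oplus\beta_m(s)J,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

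The $j$-th plane has a basis $e_j^\pm$ with $Se_j^\pm=\pm e_j^\pm$ and $Je_j^+=e_j^-$. The $2\times2$ block $A^0(s_0)$ is nilpotent.

**The rotating frame.** Put

$$\Omega=0\oplus n_1J\oplus\dots\oplus n_mJ,\qquad R=e^{-2\pi\Omega/q},\qquad \varpi=(0,2\pi/q).$$

Let $\alpha_0=\beta_1(s_0)/q$, and define $s(\alpha)$ near $\alpha_0$ by $\beta_1(s(\alpha))=q\alpha$. We look for solutions $\zeta(t)=Z(t,\alpha t)$ of (13) with

$$Z(\theta)=\zeta_s(\theta_1)+\epsilon\,\Phi_s(\theta_1)e^{\theta_2\Omega}\big(e_1^++z(\theta)\big),\qquad s=s(\alpha)+\sigma_1,\quad \lambda=\lambda_s+\epsilon\sigma_2. \tag{16}$$

After division by $\epsilon$, the equation $\partial Z=F(\theta_1,Z,\lambda)$ takes the form $\partial z=f$. The function $f$ has the symmetries of Lemma 7, since $Re_1^+=e_1^+$. It is $C^{r_0}$ if $r_1$ was chosen large. At $\epsilon=0$,

$$f=(A(s)-\alpha\Omega)(e_1^++z)+\sigma_2\,e^{-\theta_2\Omega}\Phi_s^{-1}F_\lambda(\theta_1,\zeta_s,\lambda_s).$$

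So (H1) holds with $B_0=A(s(\alpha))-\alpha\Omega$. The eigenvalues of $B_0(\alpha_0)$ are $0$ and $\pm i\gamma_j(s_0)$. Hence (H3) follows from the nonvanishing of (10).

**Verification of (H2).** The zero block contains the odd solution $\psi$. It also contains a nonzero even solution $e^0$. Otherwise $S=-1$ on this block, which would force $A^0(s_0)=0$. There would then be two independent odd periodic solutions, contradicting the simplicity of the lowest Dirichlet eigenvalue.

The space $E_-$ is spanned by $\psi$ and by those $e_j^-$ with $q\mid n_j$. We have $f_{\sigma_1}=\beta_1'e_1^-\ne0$. For $j\ge2$ with $q\mid n_j$, we have $B_0e_j^+=\gamma_je_j^-$, and $\gamma_j\ne0$ because $0<\beta_j<\beta_1$. It remains to reach the direction $\psi$.

The vector $B_0e^0=Ae^0$ is a multiple of $\psi$. If it is nonzero, we are done. If it is zero, then $e^0$ is even and periodic, so $(0,e^0)\in\ker D\mathcal F$.

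In that case the $\psi$-component of $\langle f_{\sigma_2}\rangle$ is nonzero. If it vanished, $\dot\zeta=A\zeta+F_\lambda(t,0,0)$ would have a periodic solution with $\zeta(-t)=S\zeta(t)$. This would give a second element $(1,v)\in\ker D\mathcal F$. But $D\mathcal F$ is onto and has index one, so its kernel is one-dimensional. Thus (H2) holds.

**Conclusion.** Apply Lemma 7 with $\delta$ small and a small $\epsilon>0$, and discard rational $\alpha$. The resulting $Z$ has period $2\pi/q$ in $\theta_2$. Take $q\theta_2$ as the new second angle. Its frequency $\beta=q\alpha$ ranges over a set of irrationals of positive measure. Define

$$\mathcal U(x,\theta)=\bar u(x,\theta_1)+\Xi(\theta_1,Z(\theta),\lambda)(x,\theta_1),\qquad \omega=\sqrt{\bar\nu+\lambda}.$$

The function $\mathcal U$ is continuous. Section 6, including (14), gives properties 1 and 2.

Suppose $\mathcal U$ is invariant under translation by $(a_1,a_2)$. Since $\bar u(0,\cdot)$ is even and strictly decreasing on $(0,\pi)$, its first Fourier coefficient is nonzero. By (14), the $(1,0)$ coefficient of $\mathcal U(0,\cdot)$ is nonzero too. Hence $a_1=0$.

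The function $Z$ is recovered from $\mathcal U-\bar u$ by applying $\Pi_t$ along trajectories. So $Z$ is invariant under translation by $(0,a_2)$. By (16) and the smallness of $z$, the first Fourier coefficient of $Z(0,\cdot)$ is nonzero. Hence $a_2=0$, which proves property 3. ∎
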